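\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbf A}\newcommand{\bD}{\mathbf D}\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}\newcommand{\bJ}{\mathbf J}\newcommand{\bL}{\mathbf L}
\newcommand{\bW}{\mathbf W}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
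\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathscr P}
\newcommand{\sG}{\mathsf G}\newcommand{\sP}{\mathsf P}\newcommand{\sQ}{\mathsf Q}
\newcommand{\sU}{\mathsf U}

\title[The optimal rate of evolutionary $\Gamma$-convergence]{The optimal rate of evolutionary $\Gamma$-convergence for finite-volume discretisations of Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the entropic gradient flow structures of finite-volume schemes for Fokker--Planck equations with a Lipschitz potential on a bounded convex domain. Forkert, Maas and Portinale proved their evolutionary $\Gamma$-convergence along solutions on regular meshes. We show that the convergence is of first order in the mesh size $h$, for all curves of finite energy and on all admissible meshes. Every discrete curve lies within $\bW_1$-distance $O(h)$, uniformly in time, of a continuous curve whose defect in the energy-dissipation inequality is no larger, and conversely. The constant does not depend on the mesh or on the time horizon. The resulting rate $h^{1/p}$ in $\bW_p$ is optimal for every $1\le p<\infty$.
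\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast the gradient flow structure of a finite-volume scheme approaches that of the Fokker--Planck equation
\begin{equation}\label{eq:FP}
\partial_t\mu=\Delta\mu+\nabla\cdot(\mu\nabla V)\quad\text{on }(0,T)\times\Omega
\end{equation}
with no-flux boundary conditions. Throughout, $\Omega\subset\R^d$ is bounded, open and convex, and $V$ is Lipschitz. Equation \eqref{eq:FP} is the gradient flow of the relative entropy for the Wasserstein distance $\bW_2$ \cite{JKO}. Its two-point flux discretisation is an entropic gradient flow as well \cite{CHLZ,Maas,Mie}. Each structure is encoded in De Giorgi's functional, the defect in the energy-dissipation inequality (EDI). This functional is nonnegative and vanishes exactly on solutions. We denote it by $\bJ$ in the continuum and by $\cJ$ on the mesh.

Evolutionary $\Gamma$-convergence \cite{SS} consists in passing to the limit in this functional. Disser and Liero \cite{DL} did so in one dimension, and Forkert, Maas and Portinale \cite{FMP} in any dimension. The main theorem of \cite{FMP} concerns meshes satisfying a uniform regularity condition. It gives compactness of the discrete solutions, together with liminf inequalities for their entropy, Fisher information and speed. Its proof uses compactness arguments and the H\"older regularity of discrete solutions, so it gives no rate and is confined to solutions.

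We prove a non-asymptotic, two-sided version of this theorem. On any admissible mesh of size $h$, and for any discrete curve $m$, there is a continuous curve $\mu$ with
\[
\bJ(\mu)\le\cJ(m),\qquad \sup_{t\le T}\bW_1(\mu_t,\sQ m_t)\le Ch\big(1+\cH(m_0)+\cJ(m)\big).
\]
Here $\sQ$ is the natural embedding and $\cH$ the discrete entropy. The same holds with the two settings interchanged. No regularity of the mesh is needed, and $C$ depends only on $\Omega$ and $\Lip V$. In the topology of $C([0,T];\bW_2)$ used in \cite{FMP}, the rate is $h^{1/2}$, and we show that it cannot be improved.

The discrete transport distances need not converge to $\bW_2$, because oscillations at the scale of the mesh can make transport cheaper \cite{GKM}. Our results measure how far the Fisher information suppresses this effect: at bounded cost, a mass of order $h$ can still exploit it over a macroscopic distance, and the total effect in $\bW_1$ is never larger than that.

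The proof is by convex duality. We perturb both functionals by Lipschitz potentials and compare the optimal values, using the solution of a viscous Hamilton--Jacobi equation as a test function. The main task is to bound the error by a quantity that is \emph{linear} in the size of the perturbation, for sizes up to order $1/h$, with no logarithmic loss.

\medskip\noindent\textbf{Organisation of the paper.}
Section \ref{sec:setup} introduces the two gradient flow structures. Section \ref{sec:results} states the main result (Theorem \ref{thm:main}), its optimality (Theorem \ref{thm:sharp}) and the estimate for perturbed problems behind it (Theorem \ref{thm:pert}), and discusses related work. The first two theorems are proved in Section \ref{sec:main}. The proof of Theorem \ref{thm:pert} occupies Sections \ref{sec:strategy}--\ref{sec:quad}.

\section{Gradient flow structures and their discretisation}\label{sec:setup}

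\subsection{The continuous structure}
Let $\fm=\sigma\dd x$ be the probability measure on $\Omega$ with density $\sigma$ proportional to $e^{-V}$. Let $\bL=\Delta-\nabla V\cdot\nabla$ be the self-adjoint Neumann operator in $L^2(\fm)$. For $\mu=\rho\fm$ the entropy and the Fisher information are
\[
\bH(\mu)=\int\rho\log\rho\dd\fm,\qquad \bI(\mu)=4\int|\nabla\sqrt\rho|^2\dd\fm .
\]
Both are $+\infty$ if $\mu\not\ll\fm$. A \emph{continuous curve} is an element of $C([0,T];(\cP(\overline\Omega),\bW_2))$. Write $\bA^*(\mu_t,\dot\mu_t)$ for half the square of its metric speed. For $\bH(\mu_0)<\infty$ set
\[
\bD(\mu)=\int_0^T\bA^*(\mu_t,\dot\mu_t)+\tfrac12\bI(\mu_t)\dd t,\qquad
\bJ(\mu)=\bH(\mu_T)-\bH(\mu_0)+\bD(\mu),
\]
with value $+\infty$ if $\mu$ is not absolutely continuous. The EDI reads $\bJ(\mu)\le0$.

We use two standard facts \cite[Chapters 8--10]{AGS}. First, $\bH$, $\int\bI$ and $\int\bA^*$ are convex and lower semicontinuous. In particular, for a fixed initial datum, $\bJ$ is convex and has compact sublevel sets. Second, if $\bD(\mu)<\infty$, the chain rule for the entropy gives
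\begin{equation}\label{eq:control-c}
\bJ(\mu)=\min\Big\{\frac12\int_0^T\!\!\int|a|^2\dd\mu_t\dd t\ :\ \partial_t\mu=\Delta\mu+\nabla\cdot\big(\mu(\nabla V-a)\big)\Big\},
\end{equation}
again with no-flux conditions. (The chain rule holds for the entropy relative to Lebesgue measure since $\Omega$ is convex, and for $\int V\dd\mu_t$ by mollification of $V$.)

\subsection{The discrete structure}
An \emph{admissible mesh} $\cT$ is a finite family of disjoint, nonempty, open convex cells $K\subset\Omega$ whose closures cover $\overline\Omega$, with distinct points $x_K\in\overline K$. A set $\Gamma=\overline K\cap\overline L$ of positive $(d-1)$-dimensional measure $|\Gamma|$ is called a face. For every face we require $x_L-x_K\perp\Gamma$. We impose nothing else, and we put $h=\max_K\diam K$.

Give each face an orientation, from $K$ to $L$ say, with unit normal $n_\Gamma$. Then $x_L-x_K=d_\Gamma n_\Gamma$ with $0<d_\Gamma\le2h$. We write $\delta f=f(L)-f(K)$, and a sum without index runs over the faces. Elements of $\R^\cT$ are identified with piecewise constant functions. As in \cite{FMP}, let
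\[
\pi(K)=\fm(K),\qquad w=S_\Gamma|\Gamma|/d_\Gamma,
\]
where $S_\Gamma$ is any number between $\sigma(x_K)$ and $\sigma(x_L)$. The scheme is $\dot r=\cL r$ for the density $r=m/\pi$, where $\int g\,\cL f\dd\fm=-\sum w\,\delta f\,\delta g$.

For $m=r\pi\in\cP(\cT)$, let $\theta=\delta r/\delta\log r$ be the logarithmic mean of $r(K)$ and $r(L)$. Define $\cH(m)=\int r\log r\dd\fm$ and
\[
\cI(m)=\sum w\,\delta r\,\delta\log r\ \ge\ 4\sum w(\delta\sqrt r)^2,\qquad
\cA^*(m,s)=\sup_{f\in\R^\cT}\Big\{\ip{s,f}-\frac12\sum w\theta(\delta f)^2\Big\}.
\]
A \emph{discrete curve} is an absolutely continuous map $m:[0,T]\to\cP(\cT)$. We set
\[
\cD(m)=\int_0^T\cA^*(m_t,\dot m_t)+\tfrac12\cI(m_t)\dd t,\qquad \cJ(m)=\cH(m_T)-\cH(m_0)+\cD(m).
\]
The convexity and compactness properties above hold here too, since $\theta$ is concave. If $\cD(m)<\infty$, then $r_t>0$ for a.e.\ $t$. There is then a unique control of the form $a_t=\delta\varphi_t$ such that
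\begin{equation}\label{eq:control-d}
\ip{\dot m,f}=\sum w(\theta a-\delta r)\,\delta f\quad(f\in\R^\cT),
\end{equation}
and the chain rule gives $\cJ(m)=\frac12\int_0^T\sum w\theta a^2\dd t$.

\section{Statement of the results}\label{sec:results}

Define $\sQ m=r\fm$, and $(\sP\mu)(K)=\mu(K)$ for $\mu\ll\fm$. Then $\bH(\sQ m)=\cH(m)$ and $\cH(\sP\mu)\le\bH(\mu)$. The embedding in \cite{FMP} uses uniform measures on the cells. It differs from ours by at most $h$ in every $\bW_p$. The \emph{energy} of a curve is
\[
E(m)=1+\cH(m_0)+\cJ(m),\qquad E(\mu)=1+\bH(\mu_0)+\bJ(\mu).
\]
By the chain rule, it bounds the dissipation and the entropy at every time.

\subsection{Quantitative evolutionary $\Gamma$-convergence}

\begin{theorem}[First-order convergence]\label{thm:main}
There is a constant $C$, depending only on $\Omega$ and $\Lip V$, such that the following holds for every admissible mesh and every $T>0$.
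\begin{enumerate}[(i)]
\item For every discrete curve $m$ of finite energy there is a continuous curve $\mu$ with
\[
\mu_0=\sQ m_0,\qquad\bJ(\mu)\le\cJ(m),\qquad\sup_{t\le T}\bW_1(\mu_t,\sQ m_t)\le ChE(m).
\]
\item For every continuous curve $\mu$ of finite energy there is a discrete curve $m$ with
\[
m_0=\sP\mu_0,\qquad\cJ(m)\le\bJ(\mu),\qquad\sup_{t\le T}\bW_1(\mu_t,\sQ m_t)\le ChE(\mu).
\]
\end{enumerate}
\end{theorem}

Since $\bW_p^p\le(\diam\Omega)^{p-1}\bW_1$, the corresponding distances in $\bW_p$ are $O((hE)^{1/p})$. Both powers, that of $h$ and that of $E$, are optimal in (i). This remains true on regular meshes, and even if one tolerates an error of order $E$ in the functional.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\Omega=(0,1)^d$, $V=0$ and $T>0$. There are $c>0$ and meshes $\cT_N$ with $h_N\to0$, uniformly regular in the sense of \cite{FMP}, with the following property. For every $B\ge1$ and all large $N$ there is a curve $m$ on $\cT_N$ with $E(m)\le B/c$, such that every continuous curve with $\mu_0=\sQ m_0$ and $\bJ(\mu)\le\cJ(m)+B$ satisfies
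\[
\sup_{t\le T}\bW_p(\mu_t,\sQ m_t)\ge c\,(Bh_N)^{1/p}\qquad\text{for all }1\le p<\infty .
\]
\end{theorem}

The order $h$ in (ii) is optimal as well, as one sees at $t=0$ by spreading $\mu_0$ uniformly over one half of each cell.

Theorem \ref{thm:main} yields the separate lower bounds of \cite{FMP} for arbitrary curves and meshes, as well as recovery sequences.

\begin{corollary}[Convergence of each term]\label{cor:terms}
Consider any admissible meshes with $h_N\to0$.
\begin{enumerate}[(i)]
\item If $\sup_NE(m^N)<\infty$, then $(\sQ m^N)_N$ is relatively compact in $C([0,T];\bW_2)$. If it converges to $\mu$, then $\liminf_N\cH(m^N_t)\ge\bH(\mu_t)$ for all $t$, and
\[
\liminf_{N}\int_0^T\cI(m^N)\ge\int_0^T\bI(\mu),\qquad
\liminf_{N}\int_0^T\cA^*(m^N,\dot m^N)\ge\int_0^T\bA^*(\mu,\dot\mu).
\]
\item Every $\mu$ of finite energy is the limit of a sequence along which these two integrals, and the entropies at $t=0$ and $t=T$, converge to their continuous counterparts.
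\item If $m$ solves the scheme on any admissible mesh and $\mu$ solves \eqref{eq:FP}, then
\[
\sup_{t\ge0}\bW_1(\mu_t,\sQ m_t)\le C\,\bW_1(\mu_0,\sQ m_0)+Ch\big(1+\cH(m_0)\big).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
The qualitative theorem of \cite{FMP} allows continuous potentials that are not Lipschitz, and we do not treat those. Our rate concerns the full functional $\cJ$; we claim no rate for its individual terms.
\end{remark}

\subsection{Convergence of perturbed problems}
A \emph{perturbation} is a functional
\[
\sU(\mu)=\sum_i\int U_i\dd\mu_{s_i},\qquad\text{with}\quad|\sU|:=\sum_i\Lip U_i<\infty,
\]
where the $s_i$ are finitely many distinct times in $(0,T]$.

\begin{theorem}[Perturbed problems]\label{thm:pert}
There are $c_0,C_0>0$, depending only on $\Omega$ and $\Lip V$, such that the following holds whenever $|\sU|\le\Lambda\le c_0/h$.
\begin{enumerate}[(i)]
\item For every $m$ of finite energy there is $\mu$ with $\mu_0=\sQ m_0$ and
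\[
\sU(\mu)-\bJ(\mu)\ge\sU(\sQ m)-\cJ(m)-C_0h\Lambda E(m).
\]
\item For every $\mu$ of finite energy there is $m$ of finite energy with $m_0=\sP\mu_0$ and
\[
\sU(\sQ m)-\cJ(m)\ge\sU(\mu)-\bJ(\mu)-C_0h\Lambda E(m).
\]
\end{enumerate}
\end{theorem}

\subsection{Related work}

\subsubsection*{Variational convergence}
After \cite{DL,FMP}, Hraivoronska and Tse \cite{HT} treated random walks on non-degenerate tessellations with the cosh gradient structure. With Schlichting, they treated the Scharfetter--Gummel scheme for aggregation-diffusion equations \cite{HST}. Canc\`es, Monsaingeon and Natale \cite{CMN} proved convergence of a fully discrete scheme through its EDI. These results are qualitative. We know of no earlier rate for the convergence of the energy-dissipation functionals of such schemes.

\subsubsection*{Error estimates for solutions}
First-order estimates for sufficiently regular solutions are classical \cite{EGH}. See \cite{HKS} for Fokker--Planck operators, \cite{EGH24} for optimal bounds under minimal regularity, and \cite{LLW} for long-time estimates on regular Voronoi meshes. Such estimates concern the level set $\{\cJ=0\}$, whereas Theorem \ref{thm:main} controls all sublevel sets.

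\subsubsection*{Methods}
Measuring variational convergence by distances between epigraphs or sublevel sets goes back to Attouch and Wets \cite{AW}. Hamilton--Jacobi equations are used to prove convergence of functionals on path space, without rates, in \cite{FK,Kra}. We also borrow the translation estimate of \cite{EGH}, the idea of Alt and Luckhaus \cite{AL} of testing an equation with a time increment, and the two-point maximum principle of Andrews and Clutterbuck \cite{AC}. The oscillation behind Theorem \ref{thm:sharp} is that of Gladbach, Kopfer and Maas \cite{GKM}.

\subsection*{Notation}
Constants implied by $\lesssim$, $\eqsim$ and $O(\cdot)$ depend only on $\Omega$ and $\Lip V$. In particular $\sigma\eqsim1$ and $\Lip\sigma\lesssim1$. For a weight $\omega\ge0$ on $(0,T)\times\Omega$ we write $\|f\|_\omega^2=\int_0^T\int f^2\omega\dd\fm\dd t$, and we omit the subscript if $\omega=1$.

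\section{Proof of the main result}\label{sec:main}

In this section we assume Theorem \ref{thm:pert} and the semigroup bounds of Lemma \ref{lem:semigroup}.

\subsection{From perturbations to sublevel sets}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (ii). Let $c=\bJ(\mu)$, and consider only discrete curves starting at $\sP\mu_0$. Fix $\sU$ with $|\sU|\le1$ and $\lambda>0$. Define $\Lambda$ by $\Lambda^{-1}=\lambda+(C_0+c_0^{-1})h$. Apply Theorem \ref{thm:pert}(ii) to $\Lambda\sU$ and divide by $\Lambda$. The term $C_0h\cJ(m)$ in the error is absorbed, and we obtain a curve $m$ with
\[
\sU(\sQ m)+\lambda\big(c-\cJ(m)\big)\ge\sU(\mu)-ChE(\mu),\qquad C=C_0+c_0^{-1}.
\]
The function $g(c')=\max\{\sU(\sQ m):\cJ(m)\le c'\}$ is bounded, nondecreasing and concave on $[0,\infty)$. It is upper semicontinuous because the sublevel sets are compact. Hence it is the infimum of its affine majorants with positive slope, and
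\[
g(c)=\inf_{\lambda>0}\sup_m\big\{\sU(\sQ m)+\lambda(c-\cJ(m))\big\}\ge\sU(\mu)-ChE(\mu).
\]
The set $\{\cJ\le c\}$ is compact and convex, and the set $\{|\sU|\le1\}$ is convex. Kantorovich duality and the minimax theorem \cite{Fan} therefore give
\[
\min_{\cJ(m)\le c}\ \sup_t\bW_1(\mu_t,\sQ m_t)
=\sup_{|\sU|\le1}\ \min_{\cJ(m)\le c}\big(\sU(\mu)-\sU(\sQ m)\big)\le ChE(\mu).
\]

For (i), let $c=\cJ(m)$ and $\Lambda^{-1}=\lambda+h/c_0$. Theorem \ref{thm:pert}(i) provides $\mu$ with $\mu_0=\sQ m_0$ and $\sU(\mu)+\lambda(c-\bJ(\mu))\ge\sU(\sQ m)-ChE(m)$. The rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:terms}]
(i) The curves given by Theorem \ref{thm:main}(i) have bounded $\bD$, so they are equicontinuous in $\bW_2$. This proves compactness. The entropy bound follows from lower semicontinuity of $\bH$.

Let $\bar E=\sup_NE(m^N)$. For fixed $\eps>0$, apply Theorem \ref{thm:main}(i) to $t\mapsto m^N_{t/\eps}$ on $[0,\eps T]$. These curves have bounded energy. The approximating curves converge to $t\mapsto\mu_{t/\eps}$, so lower semicontinuity of $\bD$ yields
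\[
\frac1\eps\int_0^T\bA^*(\mu,\dot\mu)+\frac\eps2\int_0^T\bI(\mu)
\le\liminf_N\Big(\frac1\eps\int_0^T\cA^*(m^N,\dot m^N)+\frac\eps2\int_0^T\cI(m^N)\Big)+\bar E .
\]
Multiplying by $\eps$ and letting $\eps\to0$ gives the bound for the speed. Dividing by $\eps$ and letting $\eps\to\infty$ gives the bound for the Fisher information.

(ii) The curves from Theorem \ref{thm:main}(ii) satisfy
\[
\cH(m^N_0)+\cH(m^N_T)+\cD(m^N)\le\bH(\mu_0)+\bH(\mu_T)+\bD(\mu).
\]
By (i), every term must converge.

(iii) If $\cJ(m)=0$, the curve in Theorem \ref{thm:main}(i) is the solution starting at $\sQ m_0$. By duality and Lemma \ref{lem:semigroup}(i), the flow of \eqref{eq:FP} is Lipschitz in $\bW_1$, uniformly in time.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We treat $d=1$. In higher dimensions one takes the product with a cubic grid and uses functions of $x_1$ only.

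\emph{Step 1. The discrete curve.} Let $N$ be a multiple of $6$ and $\ell=1/N$. Split each interval $(j\ell,(j+1)\ell)$ into cells of lengths $\ell/4$ and $3\ell/4$, with $x_K$ the midpoints. Then $w=2/\ell$. Let $q=7/4$ on the short cells and $q=3/4$ on the long ones. The average of $q$ over a period is $1$, but the logarithmic mean of its two values is $\vartheta=1/\log(7/3)>1$.

Let $I=[\frac13,\frac23]$ and $\eta=B\ell$, and let $M\ge1$ be a constant to be chosen. For $t\le\ell$ put
\[
r_t(K)=\eta q(K)+\alpha_N\dist(x_K,I)^2+6MBt\,\big(\mathbf 1_{[5/6,1]}-\mathbf 1_{[0,1/6]}\big)(x_K),
\]
where $\alpha_N\eqsim1$ normalises the mass. For $t\ge\ell$ let $m$ follow the scheme, which adds nothing to $\cJ$.

For large $N$, neighbouring values of $r_t$ are comparable and $(\delta\sqrt{r_t})^2\lesssim\eta$. Thus $\int_0^\ell\cI(m_t)\dd t\lesssim B$. Also $\cH(m_t)\lesssim1$. The flux through each face is at most $MB$. Inside $I$ we have $\theta=\eta\vartheta$, and the other faces contribute $O(\eta^{-1/2})$ to $\sum(w\theta)^{-1}$. Hence, with $C_1$ independent of $M$ and $B$, and for large $N$,
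\begin{equation}\label{eq:ex}
\cJ(m)+\cH(m_0)\le\frac{BM^2}{6\vartheta}+C_1B .
\end{equation}

\emph{Step 2. The lower bound.} Fix a smooth $\phi$ such that $0\le\phi'\le1$, $\phi'$ is supported at distance at least $\kappa>0$ from $(0,1)\setminus I$, and $j:=\int\phi'>1/(3\vartheta)$. Suppose that $\sup_t\bW_p(\mu_t,\sQ m_t)\le c\eta^{1/p}$ for some $p$, with $c\le\kappa$.

Let $f$ be $\phi$ or $(\phi')^2$, and let $(x,y)$ be distributed according to an optimal coupling of $\mu_t$ and $\sQ m_t$, with $t\le\ell$. Since $\sQ m_t(I)\le\eta$, H\"older's inequality bounds the integral of $|f(x)-f(y)|$ over $\{y\in I\}$ by $c\eta\Lip f$. If $y\notin I$ and $f(x)\ne f(y)$, then $|x-y|\ge\kappa$. These pairs contribute at most $\kappa^{1-p}c^p\eta\Lip f\le c\eta\Lip f$. Consequently
\[
\int\phi\dd(\mu_\ell-\mu_0)\ge\eta\big(Mj-O(c)\big),\qquad\int(\phi')^2\dd\mu_t\le\eta\big(j+O(c)+o(1)\big)
\]
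as $N\to\infty$. By the continuity equation and the Cauchy--Schwarz inequality,
\[
\bJ(\mu)+\bH(\mu_0)\ge\int_0^\ell\bA^*(\mu_t,\dot\mu_t)\dd t\ge\frac B2\,\frac{(Mj-O(c))^2}{j+O(c)+o(1)} .
\]
Choose $M$ with $\frac12M^2\big(j-\frac1{3\vartheta}\big)>C_1+2$, and then $c$ small. Comparison with \eqref{eq:ex} gives $\bJ(\mu)>\cJ(m)+B$ for large $N$. Decreasing $c$ if necessary, we also have $E(m)\le B/c$.
\end{proof}

\section{Perturbed problems: the proof strategy}\label{sec:strategy}

From now on we fix $\sU$ and $\Lambda>0$ with $|\sU|\le\Lambda\le1/h$. Put $\Lambda_i=\Lip U_i$. After subtracting constants, we may assume that $\|U_i\|_\infty\lesssim\Lambda_i$.

\subsection{The Hamilton--Jacobi equation}

\begin{lemma}[Semigroup bounds]\label{lem:semigroup}
Let $\kappa(s)=\int_0^se^{-z\Lip V/2}\dd z$. For all $t>0$ and Lipschitz $f$:
\begin{enumerate}[(i)]
\item $\Lip(e^{t\bL}f)\lesssim\min\{\Lip f,\ t^{-1/2}\|f\|_\infty\}$;
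\item the map $f\mapsto2\log e^{t\bL}e^{f/2}$ does not increase the Lipschitz constant with respect to the metric $\kappa(|x-y|)\eqsim|x-y|$;
\item $\|e^{t\bL}f-f\|_\infty+t\|\bL e^{t\bL}f\|_\infty+t^{3/2}\Lip(\bL e^{t\bL}f)\lesssim t^{1/2}\Lip f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) we argue as in \cite{AC}. Neumann semigroups converge under outer approximation of $\Omega$ by convex domains and mollification of $V$. We may thus assume that the data are smooth and $\Omega$ is strictly convex. Let $u$ solve $\partial_tu=\bL u+\epsilon|\nabla u|^2$ with $\epsilon\in\{0,\frac12\}$. Put $c=4\kappa'(\diam\Omega)^2$. Let $\Phi(t,z)$ be concave and increasing in $z$, with $\Phi(t,0)=0$ and $\partial_t\Phi=c\,\partial_z^2\Phi$. We claim that the bound
\[
u_t(x)-u_t(y)\le\varphi(t,|x-y|),\qquad\varphi(t,s):=\Phi(t,\kappa(s)),
\]
is preserved in time.

A positive maximum of the difference of the two sides has $x\ne y$. The Neumann condition and strict convexity force $x,y\in\Omega$. There $\nabla u(x)=\nabla u(y)$, so the quadratic terms cancel. The second-order conditions give
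\[
\bL u(x)-\bL u(y)\le4\partial_s^2\varphi+2\Lip V\,\partial_s\varphi=4(\kappa')^2\partial_z^2\Phi\le\partial_t\varphi .
\]
The claim follows from the maximum principle. Taking $\Phi$ linear in $z$, or $\Phi=2\|f\|_\infty\operatorname{erf}(z/\sqrt{4ct})$, proves (i) and (ii).

For $t\le1$, the kernel of $e^{t\bL}$ satisfies $p_t+t|\partial_tp_t|\lesssim t^{-d/2}e^{-c'|x-y|^2/t}$ \cite[Chapter 6]{Ouh}. Since $\bL1=0$, this bounds the first two terms in (iii). For $t\ge1$ one uses the spectral gap in addition. The third term is bounded by applying (i) to $e^{t\bL/2}\bL e^{t\bL/2}f$.
\end{proof}

Test functions below vanish after time $T$ and may jump at finitely many times in $(0,T]$. The symbol $\partial_t$ denotes the derivative between the jumps. We call $f$ a \emph{solution of size $M$ with drift $b$} if $b$ is bounded and, between the jumps, $f$ is an energy solution of the Neumann problem
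\[
\partial_tf+\bL f+b\cdot\nabla f=g,\qquad\text{where}\quad\int_0^T\|g_t\|_\infty\dd t+\sum_t\|f_{t-}-f_{t+}\|_\infty\le M .
\]
The maximum principle then gives $\|f\|_\infty\le M$.

For $y>0$, let $\psi^y$ solve
\begin{equation}\label{eq:HJ}
\partial_t\psi^y+\bL\psi^y+\tfrac12|\nabla\psi^y|^2=0,\qquad\psi^y_{s_i-}=\psi^y_{s_i+}+e^{y\bL}U_i .
\end{equation}
It is defined by the Hopf--Cole transform: $e^{\psi^y/2}$ solves $\partial_tu+\bL u=0$ between the jumps. We abbreviate $\psi=\psi^{h^2}$.

\begin{lemma}\label{lem:HJ}
Let $0<y\le\Lambda^{-2}$. Then $\|\nabla\psi^y\|_\infty\lesssim\Lambda$. The function $\partial_t\psi^y$ is a solution of size $O(\Lambda y^{-1/2})$ with drift $\nabla\psi^y$, and $\|\bL\psi^y\|_\infty\lesssim\Lambda y^{-1/2}$. Moreover, every $\mu$ of finite energy satisfies
\begin{equation}\label{eq:value}
\sU(\mu)-\bJ(\mu)\le\int\psi_0\dd\mu_0+O(h\Lambda).
\end{equation}
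For each initial datum of finite entropy, there is a curve for which equality holds up to $O(h\Lambda)$.
\end{lemma}

\begin{proof}
The gradient bound follows from Lemma \ref{lem:semigroup}(i),(ii). The class of Lipschitz functions in the domain of $\bL$ with bounded image is stable under the semigroup, products and smooth compositions. Hence $\psi^y_t$ lies in this class, and $\partial_t\psi^y=2\partial_tu/u$ is a bounded energy solution of the differentiated equation. By \eqref{eq:HJ} and Lemma \ref{lem:semigroup}(iii), its jump at $s_i$ is $O(\Lambda_iy^{-1/2}+\Lambda_i\Lambda)$. This proves the next two assertions.

If $\mu$ has control $a$ in \eqref{eq:control-c}, then between the jumps
\[
\ddt\int\psi\dd\mu=\int a\cdot\nabla\psi-\tfrac12|\nabla\psi|^2\dd\mu\le\frac12\int|a|^2\dd\mu .
\]
Integration and the bound $\|e^{h^2\bL}U_i-U_i\|_\infty\lesssim h\Lambda_i$ give \eqref{eq:value}. Equality holds for the solution with the bounded control $a=\nabla\psi$, which has finite dissipation by the usual entropy estimate.
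\end{proof}

\subsection{The error identity}
Point values are not controlled by Sobolev norms, and cell averages do not have consistent difference quotients. We therefore use averaged point values. Fix a ball $B_*\subset\Omega$, put $\lambda_h=h/\diam\Omega$, and define
\[
(\Pi f)(K)=\fint_{B_*}f\big(x_K+\lambda_h(z-x_K)\big)\dd z,\qquad(\beta f)(K)=(\Pi f)(K)-\fint_Kf\dd\fm .
\]
Thus $(\Pi f)(K)$ is the mean of $f$ over a ball of radius $\eqsim h$ inside $\Omega\cap B(x_K,h)$. Clearly
\begin{equation}\label{eq:Pi}
\|f-\Pi f\|_\infty+\|\beta f\|_\infty\lesssim h\Lip f,\qquad\|\beta f\|_\infty\le2\|f\|_\infty,\qquad|\delta\Pi f|\le d_\Gamma\Lip f .
\end{equation}
Since $\Omega$ is convex, $\psi_t\in H^2(\Omega)$ \cite[Theorem 3.2.1.3]{Gri}. Let $F=\int_\Gamma\sigma\,\nabla\psi\cdot n_\Gamma$ be the exact flux through $\Gamma$. The divergence theorem on each cell and the Neumann condition give
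\begin{equation}\label{eq:Gauss}
\int g\,\bL\psi\dd\fm=-\sum F\,\delta g\qquad(g\in\R^\cT).
\end{equation}

Fix a discrete curve $m$ with energy $E=E(m)<\infty$ and control $a$. Set
\[
R^2=\int_0^T\sum w\theta(a-\delta\Pi\psi)^2\dd t,\qquad X^2=E+\|\nabla\psi\|_r^2 .
\]
Both quantities are finite. By \eqref{eq:control-d}, \eqref{eq:HJ} and \eqref{eq:Gauss},
\[
\ddt\ip{m,\Pi\psi}=\ip{m,\beta\partial_t\psi}+\sum(F-w\,\delta\Pi\psi)\,\delta r+\sum w\theta a\,\delta\Pi\psi-\frac12\int|\nabla\psi|^2r\dd\fm .
\]
Completing the square and integrating in time, we find
\begin{equation}\label{eq:identity}
\sU(\sQ m)-\cJ(m)-\int\psi_0\dd\sQ m_0+\tfrac12R^2=\cS_1+\tfrac12\cS_2+\cB(\psi)+O(h\Lambda),
\end{equation}
where
\begin{gather*}
\cS_1=\int_0^T\sum(F-w\,\delta\Pi\psi)\,\delta r\dd t,\qquad
\cS_2=\int_0^T\sum w\theta(\delta\Pi\psi)^2\dd t-\|\nabla\psi\|_r^2,\\
\cB(f)=\int_0^T\ip{m_t,\beta\partial_tf_t}\dd t .
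\end{gather*}
The term $\cS_1$ is the consistency error of the fluxes, $\cS_2$ measures anisotropy, and $\cB$ is a quadrature error. They are estimated in Sections \ref{sec:space} and \ref{sec:quad}.

\begin{proposition}[Spatial errors]\label{prop:space}
We have $|\cS_1|+|\cS_2|\lesssim h\Lambda X^2$.
\end{proposition}

\begin{proposition}[Quadrature error]\label{prop:quad}
We have $|\cB(\psi)|\lesssim h\Lambda X^2+h\Lambda R\log\frac2{h\Lambda}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
By the definition of $\cS_2$,
\[
X^2\le E+4\cJ(m)+2R^2+|\cS_2| .
\]
If $c_0$ is small, Proposition \ref{prop:space} gives $X^2\lesssim E+R^2$. Since $\eps^2\log^2(2/\eps)\lesssim\eps$ for $\eps\le1$, Young's inequality and a further decrease of $c_0$ bound the right-hand side of \eqref{eq:identity} in absolute value by $\frac12R^2+O(h\Lambda E)$. Together with the equality case of Lemma \ref{lem:HJ}, this proves (i).

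For (ii), let $m$ solve \eqref{eq:control-d} with $a=\delta\Pi\psi$ and $m_0=\sP\mu_0$. A solution exists by Peano's theorem, and it stays nonnegative because $\theta$ vanishes when one of its arguments does. Testing with $\log(r+\eps)$ and letting $\eps\to0$ shows that $\int\cI(m)<\infty$, so $E(m)<\infty$. Now $R=0$, and \eqref{eq:identity} gives
\[
\sU(\sQ m)-\cJ(m)=\int\psi_0\dd\sQ m_0+O(h\Lambda E(m)).
\]
Finally, $\int\psi_0\dd\sQ m_0=\int\psi_0\dd\mu_0+O(h\Lambda)$, and \eqref{eq:value} applies.
\end{proof}

\section{Weighted estimates and the spatial errors}\label{sec:space}

All errors are weighted by the density $r$, which has no pointwise bounds. We first replace it by a smooth weight. Lemmas \ref{lem:time}--\ref{lem:Cacc} use only that $E\ge1$ and $\cD(m)\le E$.

\subsection{Regularisation in time}
Extend $m$ to an even, $2T$-periodic curve. For $\tau>0$ let
\[
m^\pm_t=\int_0^\infty e^{-u}m_{t\pm\tau u}\dd u,\qquad m^\tau=\tfrac12(m^++m^-),
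\]
with densities $r^\pm$ and $r^\tau$.

\begin{lemma}\label{lem:time}
We have $\cD(m^\tau)\le E$, $\|\sqrt r-\sqrt{r^\tau}\|^2\lesssim\tau E$ and $\|\partial_t\sqrt{r^\tau}\|^2\lesssim E/\tau$.
\end{lemma}

\begin{proof}
By convexity, the dissipation of $m^\pm$ over a period is at most $2E$. The curve $m^\tau$ is even, so $\cD(m^\tau)\le E$.

Put $s=r+r^\pm$ and $f=(r^\pm-r)/s$. Write $(\sqrt r,\sqrt{r^\pm})=\sqrt s\,(\cos\phi,\sin\phi)$. Then $f=-\cos2\phi$, so $|\delta f|\le2|\sin\delta\phi|$. The distance between two vectors is at least the distance from either one to the line spanned by the other. Hence
\[
\max\{s(K),s(L)\}(\delta f)^2\le4(\delta\sqrt r)^2+4(\delta\sqrt{r^\pm})^2 .
\]
Since $m^\pm-m=\pm\tau\dot m^\pm$, we obtain
\[
\int(\sqrt{r^\pm}-\sqrt r)^2\dd\fm\le\pm\tau\ip{\dot m^\pm,f}\le\tau\sqrt{2\cA^*(m^\pm,\dot m^\pm)}\sqrt{\cI(m)+\cI(m^\pm)} .
\]
Thus $\|\sqrt{r^\pm}-\sqrt r\|^2\lesssim\tau E$. Both remaining claims follow, because $r^\tau$ is the mean of $r^+$ and $r^-$, and $2\tau\dot r^\tau=r^+-r^-$.
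\end{proof}

\subsection{Regularisation in space}
The \emph{diamond} $D_\Gamma$ is the union of the cones over $\Gamma$ with apices $x_K$ and $x_L$. Diamonds are essentially disjoint, and $|D_\Gamma|=|\Gamma|d_\Gamma/d\eqsim wd_\Gamma^2$. Let $\Theta$ equal $\theta$ on each diamond and $r$ elsewhere.

We need the translation estimate of \cite{EGH}: for $g\in\R^\cT$ and $z\in\R^d$,
\begin{equation}\label{eq:transl}
\int_{\Omega\cap(\Omega-z)}|g(x+z)-g(x)|^2\dd x\le|z|(|z|+2h)\sum\frac{|\Gamma|}{d_\Gamma}(\delta g)^2 .
\end{equation}
It requires no regularity of the mesh. Indeed, let $c_\Gamma=|n_\Gamma\cdot z|/|z|$. Over the faces crossed by the segment $[x,x+z]$, the sum of $d_\Gamma c_\Gamma$ telescopes and is at most $|z|+2h$. The set of $x$ whose segment crosses $\Gamma$ has measure at most $|\Gamma||z|c_\Gamma$. Now apply the Cauchy--Schwarz inequality with weights $d_\Gamma c_\Gamma$.

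Let $G_0(x,\cdot)$ be the probability density with respect to $\fm$ proportional to $e^{-|x-\cdot|/h}$. Put $G_1(z,x)=G_0(x,z)/\int G_0(x',z)\,\fm(\mathrm dx')$. Both kernels are comparable to $h^{-d}e^{-|x-z|/h}$, and their logarithms are $(2/h)$-Lipschitz in the first variable. Their composition $\sG=\sG_0\sG_1$ is a symmetric Markov operator whose kernel satisfies
\[
G(x,y)\lesssim h^{-d}e^{-|x-y|/2h},\qquad|\nabla_xG|\le2G/h .
\]
A log-concave probability measure of variance $O(h^2)$ satisfies the $L^1$-Poincar\'e inequality with constant $O(h)$ \cite{Bob}. Applied to $e^{-|x-z|/h}\mathbf 1_\Omega(z)\dd z$, this gives
\[
|\nabla\sG_jf|(x)\le\frac2h\inf_{c\in\R}\,\sG_j|f-c|(x)\lesssim\sG_j|\nabla f|(x),\qquad j=0,1 .
\]
Hence $|\nabla\sG f|\lesssim\sG|\nabla f|$.

\begin{lemma}[The weight]\label{lem:weight}
The probability densities $\omega_t=\sG r^{h^2}_t$ satisfy $|\nabla\omega|\le2\omega/h$ and
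\[
\|\sqrt r-\sqrt\omega\|+\|\sqrt\Theta-\sqrt\omega\|+h\|\nabla\sqrt\omega\|\lesssim h\sqrt E .
\]
Moreover, there is $\alpha_t\ge0$ with $\int_0^T\alpha_t^2\dd t\lesssim E$ such that, for $f\in H^1\cap L^\infty$,
\begin{equation}\label{eq:wt}
\Big|\int\dot\omega_tf\dd\fm\Big|\le\alpha_t\Big(\int|\nabla f|^2\omega_t\dd\fm\Big)^{1/2}+\alpha_t^2\|f\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write $\bar m=m^{h^2}$, with density $\bar r$, and $g=\sqrt{\bar r}$. Put $v(x)=\int G(x,y)(g(y)-g(x))^2\fm(\mathrm dy)$. By \eqref{eq:transl}, $\int v\dd\fm\lesssim h^2\cI(\bar m)$. We have $|\sqrt\omega-g|^2\le v$. Subtracting the constant $(\sG g(x))^2$ inside $\nabla\omega(x)=\int\nabla_xG\,g^2\dd\fm$ gives $|\nabla\omega|\lesssim h^{-1}\sqrt{\omega v}$. Finally,
\[
\int(\sqrt\Theta-\sqrt r)^2\dd\fm\lesssim\sum|D_\Gamma|(\delta\sqrt r)^2\lesssim h^2\cI(m).
\]
Together with Lemma \ref{lem:time}, these bounds prove the first assertion.

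For \eqref{eq:wt}, let $\hat f(K)=\sG f(x_K)$ and $q=\sG|\nabla f|$. The function $q$ varies by a bounded factor over distances $O(h)$, and $\int q^2\bar r\dd\fm\le\int|\nabla f|^2\omega\dd\fm$. Split
\[
\int\dot\omega f\dd\fm=\ip{\dot{\bar m},\hat f}+\int(\sG f-\hat f)\,\dot{\bar r}\dd\fm .
\]
In the last integral $|\sG f-\hat f|\lesssim hq$ and $\dot{\bar r}=2g\dot g$. For the first term we use
\[
|\delta\hat f|\lesssim\min\big\{d_\Gamma\inf\nolimits_{D_\Gamma}q,\ \|f\|_\infty\big\},\qquad\theta(\bar r)\le2\min\{\bar r(K),\bar r(L)\}+2(\delta g)^2,
\]
which give
\[
\sum w\,\theta(\bar r)(\delta\hat f)^2\lesssim\int q^2\bar r\dd\fm+\cI(\bar m)\|f\|_\infty^2 .
\]
Thus \eqref{eq:wt} holds with $\alpha^2\eqsim\cA^*(\bar m,\dot{\bar m})+\cI(\bar m)+h^2\int\dot g^2\dd\fm$. Lemma \ref{lem:time} bounds its integral.
\end{proof}

In particular, we can change weights for bounded functions:
\begin{equation}\label{eq:swap}
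\|f\|_r+\|f\|_\Theta\lesssim\|f\|_\omega+h\sqrt E\,\|f\|_\infty .
\end{equation}
In the other direction, since $h\Lambda\le1$, we get $\|\nabla\psi\|_\omega\lesssim X$.

\subsection{Energy estimates}

\begin{lemma}\label{lem:Cacc}
A solution $f$ of size $M$ with drift $b$ satisfies $\|\nabla f\|_\omega\lesssim M(\sqrt E+\|b\|_\omega)$.
\end{lemma}

\begin{proof}
Between the jumps,
\[
\ddt\int f^2\omega\dd\fm=\int\Big(2\omega|\nabla f|^2+\dot\omega f^2+2f\,\nabla\omega\cdot\nabla f+2\omega f(g-b\cdot\nabla f)\Big)\dd\fm .
\]
The boundary values and the jumps contribute $O(M^2)$. Using $|f|\le M$ and Lemma \ref{lem:weight}, we get $\|\nabla f\|_\omega^2\lesssim M^2E+M(\sqrt E+\|b\|_\omega)\|\nabla f\|_\omega$.
\end{proof}

\begin{lemma}\label{lem:Hess}
We have $\|\nabla\psi\|_\omega+\|\bL\psi\|_\omega+\|D^2\psi\|_\omega\lesssim\Lambda X$.
\end{lemma}

\begin{proof}
The function $\psi$ is a solution of size $O(\Lambda)$ with drift $\frac12\nabla\psi$. So Lemma \ref{lem:Cacc} bounds the first term. Next, at each time,
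\begin{equation}\label{eq:Gris}
\int\omega|D^2\psi|^2\dd x\lesssim\int\omega(\Delta\psi)^2\dd x+\int|\nabla\sqrt\omega|^2|\nabla\psi|^2\dd x .
\end{equation}
On a smooth convex domain, this follows by integrating the divergence of $\omega(\Delta\psi\nabla\psi-D^2\psi\nabla\psi)$, since the boundary term is nonnegative \cite[Theorem 3.1.1.1]{Gri}. For general $\Omega$, extend $\omega$ as a positive Lipschitz function. Solve the Neumann problems $u-\Delta u=(\psi-\Delta\psi)\mathbf 1_\Omega$ on smooth convex domains decreasing to $\Omega$. The solutions converge to $\psi$ strongly in $H^1(\Omega)$, and their $H^1$-norms outside $\Omega$ tend to zero. Hence \eqref{eq:Gris} passes to the limit. It yields $\|D^2\psi\|_\omega\lesssim\|\bL\psi\|_\omega+\Lambda X$.

By \eqref{eq:HJ} and an integration by parts,
\[
\frac12\ddt\int|\nabla\psi|^2\omega\dd\fm=\frac12\int\dot\omega|\nabla\psi|^2\dd\fm+\int(\omega\bL\psi+\nabla\omega\cdot\nabla\psi)\big(\bL\psi+\tfrac12|\nabla\psi|^2\big)\dd\fm .
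\]
The boundary values and the jumps contribute $O(\Lambda^2)$. Using $|\nabla\psi|\lesssim\Lambda$, $\|\nabla\psi\|_\omega\lesssim X$ and Lemma \ref{lem:weight}, we obtain
\[
\|\bL\psi\|_\omega^2\lesssim\Lambda^2X^2+\Lambda X\big(\|\bL\psi\|_\omega+\|D^2\psi\|_\omega\big).
\]
Since $\|\bL\psi\|_\omega<\infty$, the claim follows.
\end{proof}

\subsection{Consistency}
Define two functions that are constant on each diamond and zero elsewhere:
\[
\varrho=(F-w\,\delta\Pi\psi)/|\Gamma|,\qquad\gamma=\fint_\Gamma|\nabla\psi| .
\]
Both are $O(\Lambda)$.

\begin{lemma}\label{lem:cons}
For any positive weight with $|\nabla\omega|\le2\omega/h$ and any $f\in L^2(0,T;H^1)$,
\begin{gather*}
\|f-\Pi f\|_\omega+\|\beta f\|_\omega\lesssim h\|\nabla f\|_\omega,\\
\|\varrho\|_\omega\lesssim h\big(\|\nabla\psi\|_\omega+\|D^2\psi\|_\omega\big),\qquad\|\gamma\|_\omega\lesssim\|\nabla\psi\|_\omega+h\|D^2\psi\|_\omega .
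\end{gather*}
\end{lemma}

\begin{proof}
Cover $\Omega$ by balls $B$ of radius $h$, centred in $\Omega$, such that the convex sets $N=\Omega\cap5B$ have bounded overlap. The weight is comparable to a constant on each $N$. It therefore suffices to prove unweighted bounds at a fixed time, with $L^2(B\cap\Omega)$ on the left and $L^2(N)$ on the right. We have $|N|\eqsim h^d$, and the Poincar\'e constant of $N$ is $O(h)$.

If $K$ meets $B$, then $|\Pi f(K)-\fint_Nf|\lesssim h^{1-d/2}\|\nabla f\|_{L^2(N)}$. This bounds $f-\Pi f$, and Jensen's inequality then bounds $\beta f$.

The divergence theorem for $g^2(x-x_K)$ and $g^2(x-x_L)$ on the two cones gives
\[
|D_\Gamma|\fint_\Gamma g^2\lesssim\int_{D_\Gamma}g^2+h^2|\nabla g|^2\dd x,
\]
whatever the shape of the cones. This proves the bound for $\gamma$.

Let $p=\fint_N\nabla\psi$ and $\epsilon^2=\int_N|\nabla\psi|^2+|D^2\psi|^2$. If $D_\Gamma$ meets $B$, then $\delta\Pi\psi/d_\Gamma$ is $1-\lambda_h$ times an average of means of $\nabla\psi\cdot n_\Gamma$ over balls of radius $\eqsim h$ in $N$. Hence $\delta\Pi\psi/d_\Gamma=p\cdot n_\Gamma+O(h^{1-d/2}\epsilon)$. Since $S_\Gamma=\sigma+O(h)$ on $\Gamma$,
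\[
|\varrho|\lesssim\fint_\Gamma|\nabla\psi-p|+h^{1-d/2}\epsilon .
\]
Square, multiply by $|D_\Gamma|$ and sum. The trace and Poincar\'e inequalities bound the result by $O(h^2\epsilon^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:space}]
Recall that $\|\bL\psi\|_\infty\lesssim\Lambda/h$. Lemmas \ref{lem:Hess} and \ref{lem:cons}, together with \eqref{eq:swap}, give
\[
\|\varrho\|_\Theta\lesssim h\Lambda X,\qquad\|\gamma\|_\Theta\lesssim X,\qquad\|\psi-\Pi\psi\|_r\lesssim hX,\qquad\|\bL\psi\|_r\lesssim\Lambda X .
\]
Since $\delta r=\theta\,\delta\log r$, every function $q$ that is constant on diamonds satisfies
\begin{equation}\label{eq:CS}
\int_0^T\sum|\Gamma|\,|q|\,|\delta r|\dd t\lesssim\sqrt E\,\|q\|_\Theta .
\end{equation}
Taking $q=\varrho$ bounds $\cS_1$.

Let $f=\Pi\psi$. Because $\theta$ lies between $r(K)$ and $r(L)$, we have $\delta(rf)=\theta\,\delta f+f_\Gamma\,\delta r$ for some $f_\Gamma$ between $f(K)$ and $f(L)$. By \eqref{eq:Gauss}, and by the divergence theorem for $\sigma\psi\nabla\psi$,
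\begin{align*}
\sum\theta F\,\delta f&=-\int rf\,\bL\psi\dd\fm-\sum f_\Gamma F\,\delta r,\\
\int r|\nabla\psi|^2\dd\fm&=-\int r\psi\,\bL\psi\dd\fm-\sum\delta r\int_\Gamma\sigma\psi\,\nabla\psi\cdot n_\Gamma .
\end{align*}
Therefore $\cS_2$ is the time integral of
\[
\int r(\psi-f)\,\bL\psi\dd\fm+\sum\delta r\int_\Gamma\sigma(\psi-f_\Gamma)\nabla\psi\cdot n_\Gamma-\sum|\Gamma|\,\theta\varrho\,\delta f .
\]
The first term contributes $O(hX\cdot\Lambda X)$. In the second, $|\psi-f_\Gamma|\lesssim h\Lambda$ on $\Gamma$, so \eqref{eq:CS} gives $O(h\Lambda\sqrt E\,\|\gamma\|_\Theta)$. In the third, $|\delta f|\lesssim d_\Gamma(|\varrho|+\gamma)$, which gives $O(\|\varrho\|_\Theta(\|\varrho\|_\Theta+\|\gamma\|_\Theta))$. All three are $O(h\Lambda X^2)$.
\end{proof}

\section{The quadrature error}\label{sec:quad}

The term $\cB(\psi)$ involves $\partial_t\nabla\psi$, one derivative more than Lemma \ref{lem:Hess} controls. A dyadic decomposition gives $O(h\Lambda X^2)$ per scale, which would cost a logarithm. To avoid this loss we split $\psi$ into three parts:
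\begin{itemize}
\item a part that is smooth at the scale $1/\Lambda$;
\item linear layers preceding the times $s_i$;
\item remainders that decay geometrically with the scale.
\end{itemize}

Choose $k_*\ge0$ such that $y_0:=4^{k_*}h^2\in(\Lambda^{-2}/4,\Lambda^{-2}]$, and put $y_k=4^{-k}y_0$. Let $I_i=((s_i-y_0)_+,s_i)$. For $1\le k\le k_*$ define
\[
W_k(t)=\sum_i\mathbf 1_{I_i}(t)\,e^{(s_i-t)\bL}\big(e^{y_k\bL}-e^{y_{k-1}\bL}\big)U_i,\qquad Z_k=\psi^{y_k}-\psi^{y_{k-1}}-W_k,
\]
with values at $t=0$ taken as right limits. With $W=\sum_kW_k$, we have
\begin{equation}\label{eq:decomp}
\psi=\psi^{y_0}+\sum_{k=1}^{k_*}Z_k+W .
\end{equation}

\subsection{The smooth part and the remainders}
For $0<\tau\le y_0$, let $\omega^{(\tau)}$ be the weight that Lemma \ref{lem:weight} associates with the curve $\frac12(m+m^\tau)$. Set
\[
[f]_\tau=\|\nabla f\|_{\omega^{(\tau)}}+\sqrt E\,\|\beta f\|_\infty,\qquad\mathsf N(f)=\Lip f_0+\sum_t\Lip(f_{t-}-f_{t+}).
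\]

\begin{lemma}\label{lem:split}
We have $|\cB(f)|\lesssim h\sqrt E\,\big(\tau^{-1/2}[f]_\tau+\tau^{1/2}[\partial_tf]_\tau\big)+h\,\mathsf N(f)$.
\end{lemma}

\begin{proof}
Integrating by parts in time and using \eqref{eq:Pi},
\[
\cB(f)=\int_0^T\ip{m-m^\tau,\beta\partial_tf}\dd t-\int_0^T\ip{\dot m^\tau,\beta f}\dd t+O(h\,\mathsf N(f)).
\]
By Lemma \ref{lem:time}, the two integrals are bounded by constant multiples of $\sqrt{\tau E}\,\|\beta\partial_tf\|_{r+r^\tau}$ and $\sqrt{E/\tau}\,\|\beta f\|_{r^\tau}$. Lemma \ref{lem:cons} and \eqref{eq:swap}, applied to $\frac12(m+m^\tau)$, show that $\|\beta g\|_{r+r^\tau}\lesssim h[g]_\tau$ for every $g$.
\end{proof}

\begin{lemma}\label{lem:drift}
For $0\le k\le k_*$ and $0<\tau\le y_0$ we have $\|\nabla\psi^{y_k}\|_{\omega^{(\tau)}}\lesssim X$. Consequently, a solution $f$ of size $M$ whose drift is an average of the fields $\nabla\psi^{y_k}$ satisfies $[f]_\tau\lesssim MX$.
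\end{lemma}

\begin{proof}
Lemmas \ref{lem:time} and \ref{lem:weight} give $\|\sqrt{\omega^{(\tau)}}-\sqrt r\|\lesssim(h+\sqrt\tau)\sqrt E\lesssim\sqrt E/\Lambda$. Hence $\|\nabla\psi\|_{\omega^{(\tau)}}\lesssim X$.

The function $u=e^{(\psi^{y_k}-\psi)/2}$ solves $\partial_tu+\bL u+\nabla\psi\cdot\nabla u=0$. At $s_i$ it is multiplied by $e^{O(\Lambda_i\sqrt{y_k})}$. Since $\Lambda\sqrt{y_k}\le1$, we have $u\eqsim1$, and $u-1$ is a solution of size $O(1)$. Lemma \ref{lem:Cacc} gives $\|\nabla(\psi^{y_k}-\psi)\|_{\omega^{(\tau)}}\lesssim X$. The last assertion follows from the same lemma.
\end{proof}

By Lemmas \ref{lem:HJ} and \ref{lem:drift},
\begin{equation}\label{eq:dt}
[\psi^{y_0}]_\tau\lesssim X,\qquad[\partial_t\psi^{y_k}]_\tau\lesssim\Lambda y_k^{-1/2}X\eqsim2^k\Lambda^2X .
\end{equation}
Since $\mathsf N(\psi^{y_0})\lesssim\Lambda$, Lemma \ref{lem:split} with $\tau=y_0$ yields
\begin{equation}\label{eq:B0}
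|\cB(\psi^{y_0})|\lesssim h\Lambda X^2 .
\end{equation}

\begin{lemma}\label{lem:Z}
For $1\le k\le k_*$ we have $|\cB(Z_k)|\lesssim k2^{-k/2}h\Lambda X^2$.
\end{lemma}

\begin{proof}
Let $W_k^i$ be the $i$-th summand of $W_k$, and write $u=s_i-t$. We have $e^{y_k\bL}-e^{y_{k-1}\bL}=-\int_{y_k}^{4y_k}\bL e^{y\bL}\dd y$. Lemma \ref{lem:semigroup}(iii) then gives, on $I_i$,
\begin{align*}
\|W_k^i\|_\infty&\lesssim\frac{\Lambda_iy_k}{(u+y_k)^{1/2}},&\Lip W_k^i&\lesssim\frac{\Lambda_iy_k}{u+y_k},\\
\|\partial_tW_k^i\|_\infty&\lesssim\frac{\Lambda_i}{(u+y_k)^{1/2}},&\Lip\partial_tW_k^i&\lesssim\frac{\Lambda_i}{u+y_k}.
\end{align*}
The second line and Minkowski's inequality give $[\partial_tW_k]_\tau\lesssim\Lambda y_k^{-1/2}X$. With \eqref{eq:dt} we obtain
\begin{equation}\label{eq:Z1}
[\partial_tZ_k]_\tau\lesssim2^k\Lambda^2X .
\end{equation}

Put $b=\frac12\nabla(\psi^{y_k}+\psi^{y_{k-1}})$. Subtracting the equations, we find
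\[
\partial_tZ_k+\bL Z_k+b\cdot\nabla Z_k=-b\cdot\nabla W_k .
\]
The source has $L^1_tL^\infty_x$-norm $O(\Lambda^2y_k\log(1+y_0/y_k))=O(k4^{-k})$. The jumps at the times $s_i$ cancel. The jumps at the times $s_i-y_0$ have total supremum norm $O(4^{-k})$ and total Lipschitz constant $O(4^{-k}\Lambda)$. Thus $Z_k$ is a solution of size $O(k4^{-k})$, and
\begin{equation}\label{eq:Z2}
[Z_k]_\tau\lesssim k4^{-k}X .
\end{equation}

Moreover, $|\partial_tZ_k+\bL Z_k|=|b\cdot\nabla(\psi^{y_k}-\psi^{y_{k-1}})|\lesssim\Lambda^2$. Duhamel's formula on $(0,y_k)$ and Lemma \ref{lem:semigroup}(i) give
\[
\mathsf N(Z_k)\lesssim y_k^{-1/2}k4^{-k}+\Lambda^2y_k^{1/2}+4^{-k}\Lambda\lesssim k2^{-k}\Lambda .
\]
Insert this, \eqref{eq:Z1} and \eqref{eq:Z2} into Lemma \ref{lem:split} with $\tau=8^{-k}y_0$.
\end{proof}

\subsection{The layers}
For the layers we use the regularity of $m$ in total variation.

\begin{lemma}\label{lem:TV}
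Let $0\le t_0<t<s\le T$ with $s-t\le\frac12(s-t_0)$, and let $A^2=\int_{t_0}^s\sum w\theta a^2$. Then
\[
\|r_t-r_s\|_{L^1(\fm)}\lesssim A+\frac{s-t}{s-t_0}\,E .
\]
\end{lemma}

\begin{proof}
We first compare $m$ with the uncontrolled flow. Let $|f|\le1$ and $t'\in(t_0,s]$. Put $f_u=e^{(t'-u)\cL}f$ and $Y^2=\int_{t_0}^{t'}\sum w\theta(\delta f_u)^2\dd u$. By \eqref{eq:control-d},
\[
\frac{\mathrm d}{\mathrm du}\ip{m_u,f_u}=\sum w\theta a\,\delta f_u,\qquad
\frac{\mathrm d}{\mathrm du}\ip{m_u,f_u^2}=\sum w\big(r(K)+r(L)\big)(\delta f_u)^2+\sum w\theta a\,\delta(f_u^2).
\]
Since $2\theta\le r(K)+r(L)$, the second identity gives $2Y^2\le1+2AY$, so $Y\le1+A$. The first identity then gives
\[
\|r_{t'}-e^{(t'-t_0)\cL}r_{t_0}\|_{L^1(\fm)}\le\min\{2,A(1+A)\}\le2A .
\]

It remains to estimate the uncontrolled flow. By Stein's theorem \cite[Chapter III]{Ste}, a symmetric Markov semigroup extends to an analytic family of contractions on $L^p$, $p\ge2$, in the sector $|\arg z|<\pi/p$. For $|f|\le1$, Cauchy's estimate shows that $g=u\cL e^{u\cL}f$ has $\|g\|_{L^p(\fm)}\le p/2$ for all $p\ge2$. Hence $\int e^{|g|/4}\dd\fm\lesssim1$. The entropy inequality gives $\ip{m_{t_0},|g|}\lesssim1+\cH(m_{t_0})\lesssim E$. By symmetry,
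\[
\|\partial_ue^{u\cL}r_{t_0}\|_{L^1(\fm)}\lesssim E/u .
\]
Integrate this over $(t-t_0,s-t_0)$, and use the first part with $t'=t$ and $t'=s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quad}]
By \eqref{eq:decomp}, \eqref{eq:B0} and Lemma \ref{lem:Z}, only $\cB(W)$ remains. We have $W=\sum_iW^i$, where
\[
W^i_t=\mathbf 1_{I_i}(t)\,e^{(s_i-t)\bL}\big(e^{h^2\bL}-e^{y_0\bL}\big)U_i .
\]
By \eqref{eq:Pi} and Lemma \ref{lem:semigroup}, on $I_i$ we have $\|\beta W^i_t\|_\infty\lesssim h\Lambda_i$ and $\|\beta\partial_tW^i_t\|_\infty\lesssim h\Lambda_i/(s_i-t+h^2)$. Write $s=s_i$ and $l=|I_i|\le\Lambda^{-2}$. Splitting $m_t=m_s+(m_t-m_s)$ gives
\begin{equation}\label{eq:layer}
|\cB(W^i)|\lesssim h\Lambda_i\Big(1+\int_0^l\frac{\|r_{s-u}-r_s\|_{L^1(\fm)}}{u+h^2}\dd u\Big).
\end{equation}

For $u\le l/4$, apply Lemma \ref{lem:TV} with $t=s-u$ and $t_0=s-\sqrt{ul}$. By \eqref{eq:Pi} and Lemma \ref{lem:weight},
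\[
A^2\lesssim R^2+\Lambda^2\int_{t_0}^s\!\int\Theta\dd\fm\dd t\lesssim R^2+\Lambda^2\sqrt{ul}+\Lambda^2h^2E .
\]
Since $\Lambda^2l\le1$, it follows that
\[
\|r_{s-u}-r_s\|_{L^1(\fm)}\lesssim(u/l)^{1/4}E+R+h\Lambda E .
\]
This bound is trivial for $u>l/4$. The integral in \eqref{eq:layer} is therefore at most a constant multiple of
\[
E+(R+h\Lambda E)\log\big(1+(h\Lambda)^{-2}\big)\lesssim E+R\log\frac2{h\Lambda}.
\]
Summing over $i$ completes the proof.
\end{proof}

\end{document}
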